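\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Multi-particle amplitudes in the conformal fishnet theory\\ at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute an infinite family of double-trace amplitudes of the four-dimensional conformal fishnet theory, with $4,6,8,\dots$ particles, at leading color and for any value of the coupling. All of them follow from one integral of Legendre functions along the spectral curve of the theory. For four particles this integral gives the amplitude for any complex scattering angle, including the absorptive part that is missing from the known sum over spins. The absorptive part is an entire function of the coupling, and each of its loop corrections is a $2\times2$ determinant of polylogarithms. At strong coupling and fixed physical angle, the amplitude grows exponentially at one of the two fixed points and is bounded by a power of the coupling at the other.
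\end{abstract}

\tableofcontents

\section{Conformal fishnet theory}

The bi-scalar fishnet theory is a rare example of an interacting four-dimensional theory whose planar on-shell amplitudes are finite and can be studied beyond perturbation theory. It was obtained in \cite{GK} as a double scaling limit of $\gamma$-deformed $\mathcal N=4$ SYM. Its fields are two complex traceless $N_c\times N_c$ matrix scalars, with the Lagrangian
\begin{align}
\mathcal L={}&N_c\tr\big[\partial^\mu\bar X\partial_\mu X+\partial^\mu\bar Z\partial_\mu Z+(4\pi\xi)^2\bar X\bar ZXZ\big]
+(4\pi\alpha_1)^2\big[\tr X^2\tr\bar X^2+\tr Z^2\tr\bar Z^2\big]\notag\\
&-(4\pi\alpha_2)^2\big[\tr(XZ)\tr(\bar X\bar Z)+\tr(X\bar Z)\tr(\bar XZ)\big].
\end{align}
At large $N_c$ the theory is conformal for $\alpha_2^2=\xi^2$ and $\alpha_1^2=\pm i\xi^2/2-\xi^4/2+\dots$ \cite{GGKK}. Unless stated otherwise, we take $\xi>0$ and work at the fixed point with the upper sign.

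The amplitudes of this theory are reviewed in \cite{CK}. At leading color a single-trace amplitude is one Feynman graph \cite{CKLMZ}, so infinite series in $\xi^2$ first appear in the double-trace sector. To our knowledge, the only such series that has been resummed is the amplitude of the process $XX\to XX$, a function of $z=\cos\theta$. It was written in \cite{K} as a sum over the spins of the exchanged operators, from which its Regge limit was derived (see also \cite{DHS}).

This sum does not capture the whole amplitude. Apart from a constant, it is real at weak coupling, whereas already the one-loop term $\log\frac{z-1}{2}$ is complex for $|z|<1$. The difficulty was noticed in \cite{BIMS}, where the expansion around $z=-1$ and the strong coupling limit were studied and the analytic properties in $z$ were left open.

A general Lehmann--Symanzik--Zimmermann (LSZ) procedure for conformal theories was developed in \cite{GMP}. It gives partial wave expansions for the amplitude at a physical angle and for the form factor with one spacelike leg. It also relates the amplitude to a Landau singularity of the correlation function, in the spirit of \cite{GGP,MSZ}. The expansion of the form factor does not reach the timelike region, which is the one needed for particle production.

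In section~\ref{sec2} we compute the amplitudes of the processes $XX\to XX+n(Z\bar Z)$ for any $n$ and any coupling. The result is given by \eqref{Bn}, \eqref{T} and \eqref{main}. In section~\ref{sec3} we apply it to four particles and find the amplitude in the complex $z$-plane \eqref{b}, its absorptive part \eqref{rho}, and its strong coupling behaviour \eqref{strong}, \eqref{bound}. We rely on two published results, the conformal data \eqref{Delta}, \eqref{C2} and the reduction formula \eqref{GMP}, and on the standard analytic properties of Feynman integrals. The identities and asymptotics of Legendre functions used below can be found in \cite{DLMF}.

\section{Multi-particle amplitudes}\label{sec2}

\subsection{Double-trace partial amplitudes}

Consider the process $XX\to XX+n(Z\bar Z)$. We take the color structure in which one trace contains the two incoming scalars and the other contains the outgoing ones in the cyclic order $X,Z^n,X,\bar Z^n$. The leading diagrams are drawn on a cylinder bounded by the two traces. The cylinder may be pinched by $\alpha_1$-vertices, but not by $\alpha_2$-vertices, because it carries the charge of $XX$.

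Two $X$-lines run from one boundary to the other. Lines of the same flavour do not cross, and all crossings of $X$- and $Z$-lines have the same orientation. This excludes contractible loops, so the closed lines are $Z$-lines that wind around the cylinder and form the rungs of a ladder. An open $Z$-line has both ends on one boundary and cannot intersect itself. Hence it crosses the $X$-lines exactly once, and the orientation selects the same leg for all $n$ open lines. Up to an overall power of $N_c$, the partial amplitude is therefore
\begin{equation}\label{Bn}
B_n=16\pi^2\big[T(z,r)+T(-z,r)\big]\prod_{j=1}^n\frac{(4\pi\xi)^2}{-\ell_j^2}\,.
\end{equation}
Here $\ell_j$ is the total momentum of the scalar on the crossed leg and of the $j$ pairs nearest to it. The function $16\pi^2T$ is the sum of the amputated uncrossed ladders and one half of the diagrams with double-trace vertices. Its legs $p_1,p_2,p_3$ are on shell, and $p_4=\ell_n$ is off shell. With all momenta incoming and $s_{ij}=(p_i+p_j)^2$, its arguments are
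\begin{equation}
z=\frac{s_{23}-s_{13}}{s_{23}+s_{13}}\,,\qquad r=\frac{p_4^2}{s_{12}}=1+\frac{s_{13}+s_{23}}{s_{12}}\,.
\end{equation}
The four-particle amplitude corresponds to $n=0$ and $r=0$, where $z=1+2s_{13}/s_{12}$.

In the Euclidean region $s_{ij}<0$ we have $|z|<1$ and $r>1$. The physical region, $|z|<1$ and $0<r<1$, is reached by moving $s_{12}$ through the upper half-plane. Along this path $\im r>0$.

\subsection{Correlation function}

We extract $T$ from the correlation function $G=N_c^{-2}\langle\tr(X(x_1)X(x_2))\tr(\bar X(x_3)\bar X(x_4))\rangle$. Let $Y_1=x_{12}^2x_{34}^2$, $Y_2=x_{13}^2x_{24}^2$ and $Y_3=x_{23}^2x_{14}^2$, and write
\begin{gather}
\frac{Y_2}{Y_1}=\frac{(w-1)(\bar w-1)}4\,,\qquad \frac{Y_3}{Y_1}=\frac{(w+1)(\bar w+1)}4\,,\notag\\
G=\frac1{(4\pi^2)^2}\,\frac{2\,\Phi(w,\bar w)}{Y_1\,(w-\bar w)}+(x_1\leftrightarrow x_2)\,.
\end{gather}
The function $\Phi$ collects the same diagrams as $T$, together with the Born term $\Phi_0=2/(\bar w-1)-2/(w-1)$.

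The conformal block expansion of $\Phi$ was found in \cite{GGKK,GKK}. For every spin $J\ge0$ it contains two operators, labelled by their twist $a=2,4$ at zero coupling. Their dimensions are
\begin{equation}\label{Delta}
\Delta=2+\sqrt{(J+1)^2+1\mp2q}\,,\qquad q=\sqrt{(J+1)^2+4\xi^4}\,,
\end{equation}
where the upper sign refers to $a=2$. The squared structure constants are proportional to
\begin{equation}\label{C2}
\frac{J+1}{(4-\Delta)\Delta+J(J+2)-2}\;
\frac{\Gamma(J-\Delta+4)\,\Gamma^2\big(\frac{J+\Delta}2\big)}{\Gamma^2\big(\frac{J-\Delta+4}2\big)\,\Gamma(J+\Delta-1)}\,.
\end{equation}
For $a=2$ and $\xi^2>J(J+2)/4$ the root in \eqref{Delta} is imaginary. We continue from weak coupling with $\xi^2\to\xi^2+i0$, so that $\im\Delta\le0$. For $J=0$ this gives $\Delta=2-2i\xi^2+\dots$, as required at our fixed point \cite{GGKK}.

It is convenient to trade $\Delta$ and $J$ for
\begin{equation}
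\lambda=\frac{\Delta+J}2-1\,,\qquad\mu=\lambda-J-1\,,\qquad\kappa=\lambda(\lambda+1)\,,\qquad\bar\kappa=\mu(\mu+1)\,.
\end{equation}
Then \eqref{Delta} says that all operators lie on the spectral curve $\kappa\bar\kappa=\xi^4$. The conformal blocks \cite{DO} are antisymmetrized products of the functions
\[
x^{\gamma+1}{}_2F_1(\gamma+1,\gamma+1;2\gamma+2;x)=2\,\frac{\Gamma(2\gamma+2)}{\Gamma^2(\gamma+1)}\,Q_\gamma(2/x-1)
\]
with $\gamma=\lambda,\mu$, where $Q_\gamma$ is the Legendre function of the second kind. We combine them with \eqref{C2}, and use the reflection formula for $\Gamma$ together with $(2\lambda+1)(2\mu+1)=1\mp2q$. This gives
\begin{align}
\Phi&=\frac2\pi\sum_{J,a}c\,\tan\pi\mu\,\big[Q_\mu(w)Q_\lambda(\bar w)-Q_\lambda(w)Q_\mu(\bar w)\big]\,,\label{OPE}\\
c&=(J+1)\Big(2\mp\frac1q\Big)=(\kappa-\bar\kappa)\,\frac{d\log\kappa}{dJ}\,,\label{c}
\end{align}
where the derivative is taken along the spectral curve. The normalization and the sign for odd $J$ are fixed by the Born term. Indeed, at $\xi=0$ the sum reduces to $2\sum_J(2J+1)[Q_J(\bar w)-Q_J(w)]$, which equals $\Phi_0$ by Heine's identity.

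We need two properties of \eqref{OPE}. The first concerns its convergence. At large $J$ the degree $\mu$ lies within $O(\xi^4/J^2)$ of $-1$ for $a=2$, and of $0$ for $a=4$. Both $Q_\lambda$ and $\partial_\lambda Q_\lambda$ are $O(J^{-1/2})$ up to the edges of the cut $(-1,1)$. After the Born series is subtracted term by term, the terms are $O(J^{-3/2})$. Thus the series for $\Phi-\Phi_0$ converges locally uniformly off the cut and on both of its edges.

The second property is that, at each order in $\xi^2$, the function $\Phi-\Phi_0$ is a finite sum of products $f(w)g(\bar w)$ whose factors are singular only at $\pm1$ and $\infty$. The sum is finite because $\mu$ is expanded around a point that does not depend on $J$. Each factor is either a Laurent coefficient of $Q_\gamma$ at an integer $\gamma$, or a series $\sum_{J\ge1}R(J)\,\partial_J^kQ_J$, where $R=O(1/J)$ is rational with poles at nonpositive integers. Substituting
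\[
Q_J(w)=\int_0^{w-\sqrt{w^2-1}}\frac{x^J\,dx}{\sqrt{1-2wx+x^2}}
\]
turns such a series into an integral of logarithms and polylogarithms of $x$. The integral can be singular only when a zero of the square root meets the other zero or one of the points $x=0,1,\infty$. This happens only at $w=\pm1,\infty$. The growth is logarithmic at $\pm1$ on every sheet, and at most logarithmic at $\infty$ on the principal one. This agrees with the explicit expansions of \cite{GKK}.

\subsection{Reduction formula}

In this subsection and the next we work order by order in $\xi^2$. The connected correlation function has the Mellin representation
\begin{equation}\label{Mellin}
\frac{2(\Phi-\Phi_0)}{Y_1(w-\bar w)}=\int\frac{d\gamma_1d\gamma_2}{(2\pi i)^2}\,M(\gamma)\prod_{k=1}^3\Gamma^2(\gamma_k)\,Y_k^{-\gamma_k}\,,\qquad\sum_k\gamma_k=1\,,\quad\re\gamma_k>0\,.
\end{equation}
According to eq.~(1.9) of \cite{GMP}, putting three legs on shell removes one $\Gamma$-function from each channel. With $(s_1,s_2,s_3)=(s_{12},s_{13},s_{23})$, the statement reads in our normalization\footnote{For one Mellin mode $\prod_{i<j}(x_{ij}^2)^{-\gamma_{ij}}$ this can be seen as follows. Set $x_4=0$ and introduce Schwinger parameters $t_{ij}$, so that the exponent is $-\sum L_{ij}\,x_i\cdot x_j$ with a $3\times3$ matrix $L$. The Euclidean Fourier transform is $\pi^6(\det A)^2\exp(-\frac14\sum A_{ij}\,p_i\cdot p_j)$, where $A=L^{-1}$ and $dL=dA/(\det A)^4$. The poles $1/p_i^2$ come from $A_{ii}\to\infty$, where $t_{i4}\simeq1/A_{ii}$ and $t_{ij}\simeq A_{ij}/(A_{ii}A_{jj})$. All powers of $A_{ii}$ cancel, and the residue is $256\pi^6\prod_k(-s_k)^{-\gamma_k}/\Gamma(\gamma_k)$.}
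\begin{equation}\label{GMP}
\frac{T}{-p_4^2}=\int\frac{d\gamma_1d\gamma_2}{(2\pi i)^2}\,M(\gamma)\prod_{k=1}^3\Gamma(\gamma_k)\,(-s_k)^{-\gamma_k}\,.
\end{equation}
For instance, a contact vertex has $M=T=1$.

We can eliminate $M$ between these two relations. Insert into \eqref{Mellin} the Feynman formula, written as an integral over the projective simplex,
\[
\prod_k\Gamma(\gamma_k)Y_k^{-\gamma_k}=\int d^2\beta\;\frac{\prod_k\beta_k^{\gamma_k-1}}{\sum_k\beta_kY_k}\,.
\]
The integral over $\gamma$ then becomes \eqref{GMP} at $-s_k=1/\beta_k$. In the parametrization $\beta=\big(\frac14(1-z^2)(r-1),\frac{1+z}2,\frac{1-z}2\big)$ we obtain
\begin{equation}\label{Radon}
\Phi-\Phi_0=(w-\bar w)\int_{-1}^1dz\int_1^\infty\frac{dr}r\,\frac{T(z,r)}{(w-z)(\bar w-z)+(1-z^2)r}\,.
\end{equation}
This holds for $\im w>0>\im\bar w$, where the denominator does not vanish.

The relation \eqref{Radon} can be inverted. Its denominator vanishes on the graph of the involution
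\begin{equation}
\bar w=\sigma(w)=z+\frac{(1-z^2)r}{z-w}\,,\qquad\sigma(\pm1)=z\mp(1\pm z)r\,.
\end{equation}
Let the contour $C$ run from left to right along the real axis, passing above $w=\pm1$ and below $w=\sigma(\pm1)$ and $w=z$. Close it by a large arc in the upper half-plane. On the real parts of $C$ we evaluate $\Phi$ at $(w+i0,\bar w-i0)$. Since $\sigma$ preserves the upper half-plane, the factors $f(w)$ are holomorphic above $C$ and the factors $g(\sigma(w))$ are holomorphic below it. We show that for $|z|<1$
\begin{equation}\label{inv}
\frac1{(2\pi i)^2}\oint_Cdw\,\partial_w\Phi(w,\bar w)\Big|_{\bar w=\sigma(w)}=
\begin{cases}T(z,r)\,,&r>1\,,\\0\,,&0<r<1\,,\end{cases}
\end{equation}
where the derivative acts on the first argument only.

The Born term does not contribute to \eqref{inv}. For the rest, set $e_1=w+\bar w$, $e_2=w\bar w$ and $\eta=z^2+(1-z^2)r$. Then \eqref{Radon} becomes $\Phi-\Phi_0=(w-\bar w)F$, with
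\[
F(e_1,e_2)=\int\frac{dz'\,d\eta'}{\eta'-z'^2}\;\frac{T'\,\theta(\eta'-1)\,\theta(1-z'^2)}{e_2-z'e_1+\eta'}\,,
\]
where $T'$ is the value of $T$ at the primed point. The curve $\bar w=\sigma(w)$ is the line $e_2=ze_1-\eta$. Along it, the chain rule gives
\[
\partial_w(\Phi-\Phi_0)\,dw=d\big[(w-z)F\big]-(\eta-z^2)\,\partial_{e_2}F\,de_1\,.
\]
The exact term integrates to zero. The large arc and the arc around $w=z$ do not contribute to the second term, because $\partial_{e_2}F$ falls off there as $e_1^{-2}$ times logarithms.

On each of the half-lines $w<z$ and $w>z$ the variable $e_1$ runs over the whole real axis. The denominator in $F$ equals $(\eta'-\eta)-(z'-z)e_1+i0\,(\bar w-w)$, so the two half-lines come with opposite signs of $i0$. The relation \eqref{inv} now follows from the plane wave decomposition of the delta function \cite{GS},
\[
\sum_\pm\int_{-\infty}^\infty\frac{de_1}{\big[(\eta'-\eta)-(z'-z)e_1\pm i0\big]^2}=-4\pi^2\,\delta(z'-z)\,\delta(\eta'-\eta)\,.
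\]

\subsection{Physical region}

We now continue the first line of \eqref{inv} past $r=1$ through $\im r>0$. The mechanism is the same as in Hadamard's theorem on the multiplication of singularities. The point $\sigma(-1)$ passes above $w=1$ and leaves the contour undisturbed. The point $\sigma(1)$ passes below $w=-1$ and drags the contour with it.

For $w,\bar w\in(-1,1)$, let $f^\circ$ be the continuation of $f(w+i0)$ anticlockwise around $w=-1$. Let $g^\circ$ be the continuation of $g(\bar w-i0)$ anticlockwise around $\bar w=1$. The dragged contour covers the segment $-1<w<\sigma(1)$ three times: forward with the integrand $g\,\partial f^\circ$, backward with $g^\circ\partial f^\circ$, and forward with $g^\circ\partial f$. The contour $C$ at $r<1$ covers it once, with the integrand $g\,\partial f$. The two contours agree elsewhere.

The integral along $C$ vanishes by the second line of \eqref{inv}, so we may subtract it. What remains involves only the double variation
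\begin{equation}\label{Psidef}
\Psi(w,\bar w)=\frac1{(2\pi i)^2}\sum\,(f-f^\circ)(w)\;(g^\circ-g)(\bar w)\,.
\end{equation}
The small circles around $\sigma(1)$ give no contribution, because $g$ grows only logarithmically. On the small circles around $w=-1$ the second factor can be frozen at $\bar w=\sigma(-1)$, and they produce a boundary term. We arrive at
\begin{equation}\label{T}
T(z,r+i0)=\Psi\big(-1,\sigma(-1)\big)+\int_{-1}^{\sigma(1)}dw\,\partial_w\Psi(w,\bar w)\Big|_{\bar w=\sigma(w)}\,,\qquad0<r<1\,.
\end{equation}
We shall see below that $\Psi$ is regular at $w=-1$, so the two terms are separately finite.

The paths that define $f^\circ$ and $g^\circ$ cross the real axis outside $[-1,1]$. They stay in the domain where \eqref{OPE} converges, and we can evaluate \eqref{Psidef} term by term. The subtracted Born terms depend on one variable only and drop out. We use $Q_\gamma(w)=-e^{-i\pi\gamma}Q_\gamma(-w)$ for $\im w>0$, and $Q_\gamma(x\pm i0)=\mathsf Q_\gamma(x)\mp\frac{i\pi}2P_\gamma(x)$ on the cut. For $f=g=Q_\gamma$ they give
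\[
f-f^\circ=-i\pi e^{-i\pi\gamma}P_\gamma(-w)\,,\qquad g^\circ-g=-i\pi P_\gamma(\bar w)\,.
\]
As a result,
\begin{equation}\label{Psisum}
\Psi=\frac1{2\pi}\sum_{J,a}c\,\tan\pi\mu\,\Big[e^{-i\pi\mu}P_\mu(-w)P_\lambda(\bar w)-e^{-i\pi\lambda}P_\lambda(-w)P_\mu(\bar w)\Big]\,.
\end{equation}

\subsection{Integral along the spectral curve}

The sum \eqref{Psisum} can be performed by a Sommerfeld--Watson transformation. Related transformations were applied to the Regge limit in \cite{K} and to the position space correlation function in \cite{CHS}. We use $\lambda-\mu=J+1$ and the connection formula
\begin{equation}\label{conn}
P_\gamma(-x)=\cos\pi\gamma\,P_\gamma(x)-\frac2\pi\sin\pi\gamma\,\mathsf Q_\gamma(x)\,.
\end{equation}
The bracket in \eqref{Psisum} then becomes $(-1)^Je^{-i\pi\mu}K_{\lambda\mu}(-w,-\bar w)$, where
\begin{align}
K_{\lambda\mu}(x,\bar x)={}&\cos\pi\mu\,\big[P_\lambda(x)P_\mu(\bar x)-P_\mu(x)P_\lambda(\bar x)\big]\notag\\
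&-\frac2\pi\sin\pi\mu\,\big[P_\lambda(x)\mathsf Q_\mu(\bar x)-P_\mu(x)\mathsf Q_\lambda(\bar x)\big]\,.
\end{align}
Our main result is
\begin{equation}\label{main}
\Psi(w,\bar w)=\frac1{4\pi i}\int_{\mathcal H}\frac{d\kappa}\kappa\,(\kappa-\bar\kappa)\sum_\mu\frac{e^{-i\pi\mu}\tan\pi\mu}{\sin\pi(\lambda-\mu)}\,K_{\lambda\mu}(-w,-\bar w)\,.
\end{equation}
Here $\bar\kappa=\xi^4/\kappa$, $\lambda=-\frac12+\sqrt{\kappa+\frac14}$, and the sum runs over the two roots of $\mu(\mu+1)=\bar\kappa$. The contour $\mathcal H$ comes from $-\infty-i0$ to $-\xi^2$, follows the slightly displaced circle
\begin{equation}\label{circle}
\kappa=\xi^2e^{i\phi+\epsilon\sin\phi}\,,\qquad-\pi<\phi<\pi\,,\qquad\epsilon\to0^+\,,
\end{equation}
and returns to $-\infty+i0$. At the thresholds $\xi^2=J(J+2)/4$ the integral is defined by continuity.

To prove \eqref{main} we close the contour at infinity. The sum over $\mu$ is symmetric in the two roots, so it is meromorphic in $\bar\kappa$. The poles of $\mathsf Q_\mu$ are cancelled by $\sin\pi\mu$. At half-integer $\mu$ the product $e^{-i\pi\mu}K_{\lambda\mu}$ takes the same value for both roots, while the residues of $\tan\pi\mu/\sin\pi(\lambda-\mu)$ are opposite. Hence these poles cancel as well. The zero of the sine at $\lambda=\mu$ is compensated by $\kappa-\bar\kappa$.

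The remaining poles lie at $\lambda-\mu=m$, a nonzero integer. There $\delta=\lambda+\mu+1$ satisfies $\delta^2=(\Delta-2)^2$, with $\Delta$ given by \eqref{Delta} at $J=|m|-1$, and
\[
2\lambda+1=\delta+m\,,\qquad\kappa-\bar\kappa=m\delta\,,\qquad\kappa+\bar\kappa=\tfrac12(m^2+\delta^2-1)\,.
\]
If $\delta$ is real, then $\kappa$ and $\bar\kappa$ are positive, and the pole is outside $\mathcal H$ precisely when $m>0$ and $\delta>0$. If $\delta$ is imaginary, then $m>0$ and $|\kappa|=\xi^2$, and \eqref{circle} leaves outside the pole with $\im\delta<0$. So the poles outside $\mathcal H$ are exactly the operators \eqref{Delta}. By \eqref{c}, the residue of $(\kappa-\bar\kappa)/[\kappa\sin\pi(\lambda-\mu)]$ at such a pole is $-(-1)^Jc/\pi$. This reproduces the terms of \eqref{Psisum}.

It remains to estimate the integrand at large $\lambda$, where $\tan\pi\mu=O(\lambda^{-2})$. For $w=\cos\vartheta$ the functions $P_\lambda(-w)$ and $\mathsf Q_\lambda(-w)$ are $O(|\lambda|^{-1/2}e^{(\pi-\vartheta)|\im\lambda|})$, and similarly for $\bar w$. On arcs that cross the real $\lambda$-axis at half-integers, the integrand is thus $O(|\lambda|^{-3/2})\,d\lambda$. The arcs do not contribute, which completes the proof.

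The same estimate shows that the integrand decays exponentially along $\mathcal H$. It is analytic at $w=-1$, where the argument of $P_\lambda$ and $P_\mu$ equals $1$, so $\Psi$ is regular there. As $\bar w\to1$, the integrand grows logarithmically and the exponential decay sets in at $|\lambda|\sim(1-\bar w)^{-1/2}$. This gives $\partial_w\Psi=O(\log^2(1-\bar w))$, and the integral in \eqref{T} converges.

For small complex $\xi^2$ we can move $\mathcal H$ to the line $\re\lambda=\frac12$, picking up the residue with $J=0$, $a=2$. All the estimates are then uniform in $\xi^2$. The function defined by \eqref{T} and \eqref{main} is therefore holomorphic at $\xi^2=0$, and its Taylor series is the sum of Feynman diagrams. For any $\xi^2>0$ it is the analytic continuation of this series along $\xi^2+i0$. Together with \eqref{Bn}, it determines the amplitudes with $2n+4$ particles at finite coupling.

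\subsection{Weak coupling}

It is instructive to expand the result to two loops. We use \eqref{Psisum} and the identity $\sum_{J\ge1}\frac{2J+1}{J(J+1)}P_J(\bar w)=-1-\log\frac{1-\bar w}2$. With $x=\frac{1+w}2$ and $\bar x=\frac{1-\bar w}2$ we find
\begin{align}
\Psi={}&i\xi^2-\xi^4\big(1+i\pi+\log\bar x\big)\notag\\
&+i\xi^6\Big[\tfrac32+\zeta_2+\Li_2(x)+\Li_2(\bar x)+\log(1-x)\log(1-\bar x)\Big]+O(\xi^8)\,.
\end{align}
The two-loop integral in \eqref{T} becomes elementary after differentiation in $r$, and
\begin{equation}
T=i\xi^2-\xi^4\Big[1+\log\Big(\frac{s_{13}}{s_{12}}+i0\Big)\Big]+i\xi^6\Big[\tfrac32+\zeta_2+\Li_2(1-r)\Big]+O(\xi^8)\,.
\end{equation}
The one-loop term is the bubble in the $s_{13}$-channel, with the correct imaginary part. The dependence on $z$ cancels at two loops, as it must because only vertex graphs contribute at this order. At $r=0$ we recover eq.~(3.7) of \cite{K}.

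\section{Four particle amplitudes}\label{sec3}

\subsection{Arbitrary scattering angle}

The four-particle amplitude is $B_0=16\pi^2[b(z)+b(-z)]$, with $b(z)=T(z,0)$. In the notation of \cite{CK}, $16\pi^2b=B_++B_-/2$. The diagrams in $b$ depend only on $s_{12}$ and $s_{13}$, so $b$ is holomorphic in the plane cut along $z\le1$. The physical value for $|z|<1$ is $b(z+i0)$.

As $r\to0$, the function $\sigma(w)$ tends to $z$ everywhere except in a shrinking neighbourhood of the upper limit in \eqref{T}. The contribution of that neighbourhood vanishes by the logarithmic bound on $\partial_w\Psi$. Hence $b(z+i0)=\Psi(z,z)$. At equal arguments $K_{\lambda\mu}(x,x)=-\frac2\pi\sin\pi\mu\;\omega_{\lambda\mu}(x)$, where
\begin{equation}
\omega_{\lambda\mu}(x)=P_\lambda(x)Q_\mu(x)-Q_\lambda(x)P_\mu(x)
\end{equation}
is regular at $x=1$ and holomorphic off the ray $x\le-1$. We obtain
\begin{equation}\label{b}
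b(z)=\frac i{2\pi^2}\int_{\mathcal H}\frac{d\kappa}\kappa\,(\kappa-\bar\kappa)\sum_\mu\frac{\sin^2\!\pi\mu\,(1\mp i\tan\pi\mu)}{\sin\pi(\lambda-\mu)}\,\omega_{\lambda\mu}(-z)\,,\qquad\pm\im z>0\,.
\end{equation}
The lower sign follows by reflection, since the perturbative series in $i\xi^2$ has real coefficients in the Euclidean region. For $-z=\cosh\chi$ the integrand behaves as $|\lambda|^{-3/2}e^{-(\pi-|\im\chi|)|\lambda|}\,d\lambda$. The integral thus converges in both half-planes and on their boundaries, away from the forward point $z=1$. It covers the physical regions of both $XX\to XX$ and $X\bar X\to X\bar X$.

Let us compare \eqref{b} with the earlier result. For integer $J$ the function $\omega_{\lambda\mu}$ is an associated Legendre polynomial of parity $(-1)^J$ \cite{BD},
\[
\omega_{\lambda\mu}(z)=\sum_{k=0}^J\frac{P_k(z)P_{J-k}(z)}{\lambda-k}\,.
\]
For $|z|<1$ the sum of residues of \eqref{b} is therefore
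\begin{equation}\label{bsum}
b(z\pm i0)=-\frac1{\pi^2}\sum_{J,a}c\,\sin^2\!\pi\mu\,(1\mp i\tan\pi\mu)\,\omega_{\lambda\mu}(z)\,.
\end{equation}
If we drop $\mp i\tan\pi\mu$ and symmetrize in $z$, we recover the sum over spins of \cite{K,CK} term by term. That sum is thus the average of the amplitude over the two sides of the cut. The series \eqref{bsum} has the form predicted by the general partial wave expansion of \cite{GMP}, whose terms carry the factor $1-e^{-2\pi i\mu}$. The integral \eqref{b} sums this series and continues it to all $z$.

\subsection{Absorptive part}

The discontinuity $\rho(z)=[b(z-i0)-b(z+i0)]/(2\pi i)$, defined for $z<1$, is much simpler than the amplitude itself. It comes from the term with $\tan\pi\mu$ in \eqref{b}. Write $S_\gamma=\sin\pi\gamma$. Using \eqref{conn} and $Q_{-1-\mu}=Q_\mu-\pi\cot\pi\mu\,P_\mu$, we can add the contributions of the two roots,
\[
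\sum_\mu\frac{\tan\pi\mu\;\omega_{\lambda\mu}(-z)}{\sin\pi(\lambda-\mu)}=-\frac{\pi E}{S_\lambda^2-S_\mu^2}\,,\qquad
E=S_\lambda P_\lambda(-z)P_\mu(z)-S_\mu P_\mu(-z)P_\lambda(z)\,.
\]
Both $S_\lambda$ and $P_\lambda$ are invariant under $\lambda\to-1-\lambda$, so they are entire functions of $\kappa$. The two straight parts of $\mathcal H$ cancel, leaving
\[
\rho=\frac1\pi\oint\frac{d\kappa}{2\pi i\kappa}\,(\kappa-\bar\kappa)\,E\;\frac{S_\mu^2}{S_\lambda^2-S_\mu^2}\,.
\]
The contour \eqref{circle} and the product $(\kappa-\bar\kappa)E$ are invariant under $\kappa\leftrightarrow\bar\kappa$. Symmetrizing replaces the last factor by $-\frac12$, and all poles disappear:
\begin{equation}\label{rho}
\rho(z)=\frac1\pi\oint\frac{d\kappa}{2\pi i\kappa}\,(\bar\kappa-\kappa)\,\sin\pi\lambda\;P_\lambda(-z)\,P_\mu(z)\,.
\end{equation}
The contour is now any circle around the origin, and for $z<-1$ either boundary value of $P_\mu(z)$ may be used. It follows that $\rho$ is an entire function of $\xi^4$, real for real $\xi$ and the same at both fixed points.

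For $z<-1$ we have $2i\sin\pi\lambda\,P_\lambda(-z)=P_\lambda(z+i0)-P_\lambda(z-i0)$. On the circle $\kappa=\xi^2e^{i\phi}$ we can take $\mu=\lambda^*$, which gives
\begin{equation}\label{rho2}
\rho(z)=\frac{\xi^2}{2\pi^2}\int_{-\pi}^\pi d\phi\,\sin\phi\;\big|P_\lambda(z-i0)\big|^2\,,\qquad\lambda(\lambda+1)=\xi^2e^{i\phi}\,.
\end{equation}
To expand this in the coupling, write $P_\lambda=\sum_m\kappa^mh_m(z)$. The functions $h_m$ are regular at $z=1$ and satisfy $h_0=1$, $h_{m+1}(1)=0$ and $\partial_z(z^2-1)\partial_zh_{m+1}=h_m$. They are harmonic polylogarithms of $(z-1)/2$. The integral over $\phi$ picks out one determinant at each loop order,
\begin{equation}\label{det}
\rho(z)=\frac1{2\pi i}\sum_{m\ge0}\xi^{4m+4}\,
\begin{vmatrix}h_{m+1}(z+i0)&h_m(z+i0)\\h_{m+1}(z-i0)&h_m(z-i0)\end{vmatrix}\,.
\end{equation}
The first three terms require $h_1=H_{-1}$, $h_2=H_{0,-1}-H_{-1}$ and $h_3=H_{-1,0,-1}-2h_2$. With $y=\frac{1-z}2$ and $V(y)=2\zeta_3-2\Li_3(1-y)$ they give
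\begin{equation}
\rho=\xi^4+\xi^8\big[\zeta_2-\Li_2(1-y)\big]+\xi^{12}\Big[\int_0^y\frac{dy'}{y'}V(y')-V(y)\Big]+O(\xi^{16})\,.
\end{equation}
This coincides with the discontinuity of the five-loop amplitude obtained from Feynman diagrams in eq.~(3.13) of \cite{K}. Since $\partial_zb$ generates the on-shell ladder integrals of six-dimensional $\phi^3$ theory \cite{BIMS}, the relations \eqref{b} and \eqref{det} also determine these integrals and their discontinuities to all loops.

\subsection{Strong coupling}

We begin with the absorptive part at $z=-\cosh\chi$ with $\chi>0$. In \eqref{rho2} we have $\lambda+\frac12=\xi e^{i\phi/2}+O(1/\xi)$ and
\[
P_\lambda(z-i0)=e^{-i\pi\lambda}P_\lambda(\cosh\chi)-\frac2\pi\sin\pi\lambda\;Q_\lambda(\cosh\chi)\,.
\]
The second term grows no faster than $e^{\pi\xi}$, and the same is true of the first term at $\phi=\pm\pi$. Away from these endpoints, the squared modulus of the first term is asymptotic to
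\[
\frac{\exp\big[2\xi\,(\chi\cos\frac\phi2+\pi\sin\frac\phi2)\big]}{2\pi\xi\sinh\chi}\,.
\]
It has a nondegenerate maximum at $\tan\frac\phi2=\pi/\chi$, and Laplace's method gives
\begin{equation}\label{strong}
\rho=\frac{\xi^{1/2}}{\pi^{3/2}}\,\frac\chi{\sinh\chi}\,\frac{\exp\big(2\xi\sqrt{\pi^2+\chi^2}\,\big)}{(\pi^2+\chi^2)^{5/4}}\,\big[1+O(1/\xi)\big]\,.
\end{equation}
At large $\chi$ this matches the Regge behaviour $|z|^{J_R}/\log^{3/2}|z|$ of \cite{K}, with $J_R\simeq2\xi-1$. We believe that an exponent of this form first appeared in the strong coupling analysis of \cite{BIMS}, which starts from the sum over spins, and we do not claim the exponent itself as new.

For $z=\cos\theta$ with $0<\theta<\pi$ we use \eqref{rho} on the circle $\kappa=\xi^2e^{i\phi}\,\theta/(2\pi-\theta)$. The integrand grows as $\exp\big(2\xi\sqrt{\theta(2\pi-\theta)}\,|\sin\frac\phi2|\big)$ and has a stationary maximum at $\phi=\pi$. Near this point $P_{-1/2+i\tau}(\cos\vartheta)\simeq e^{\tau\vartheta}/\sqrt{2\pi\tau\sin\vartheta}$. The Gaussian integral gives \eqref{strong} again, now with $\chi=i(\pi-\theta)$.

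The constant part $B_-$ of the amplitude also grows exponentially \cite{CK}, and one might expect the same of the full amplitude. At our fixed point this is not the case. The correlation function is finite at the Euclidean point $w=z+i0$, $\bar w=z-i0$, so $\Phi-\Phi_0$ vanishes there. Evaluating \eqref{OPE} on the edges of the cut, we get the sum rule
\[
\sum_J\Big[\sum_a\frac c\pi\tan\pi\mu\;\omega_{\lambda\mu}(z)-(2J+1)P_J(z)\Big]=0\,.
\]
We divide it by $i\pi$ and add it to \eqref{bsum}. The poles of $\tan\pi\mu$ cancel, and
\begin{equation}\label{bS}
b(z+i0)=\frac1{i\pi}\sum_{J\ge0}\Big[\sum_ac\sum_{k=0}^J\varepsilon(\lambda-k)P_k(z)P_{J-k}(z)-(2J+1)P_J(z)\Big]\,,
\end{equation}
where $\varepsilon(x)=\int_0^1d\tau\,e^{-2\pi ix\tau}=(1-e^{-2\pi ix})/(2\pi ix)$.

Let $\xi\ge1$ and fix $0<\theta<\pi$. Bernstein's inequality gives $P_k(\cos\theta)=O((k+1)^{-1/2})$, so $\sum_k|P_kP_{J-k}|$ is bounded uniformly in $J$. We also have $|c|\le3(J+1)$, and $|\varepsilon(\lambda-k)|\le1$ because $\im\lambda\le0$. The terms of \eqref{bS} with $J\le4\xi^2$ therefore add up to $O(\xi^4)$.

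For $J>4\xi^2$ the degree $\lambda$ is real and lies within $4\xi^4/J^2$ of $J$ for $a=2$, and of $J+1$ for $a=4$. Then $\varepsilon(\lambda-k)=O\big(\xi^4J^{-2}/(J+1-k)\big)$, except when $a=2$ and $k=J$. In that case $c\,\varepsilon=2J+1+O(\xi^4/J)$, and the leading part cancels against the last term of \eqref{bS}. The $J$-th term is thus $O(\xi^4J^{-3/2})$, and these terms add up to $O(\xi^3)$.

We conclude that the physical amplitude obeys a power bound at our fixed point. At the conjugate fixed point, where $\im\Delta\ge0$, the function $b(z+i0)$ is replaced by $b(z-i0)^*=b(z+i0)^*-2\pi i\rho(z)$. The two cases are
\begin{equation}\label{bound}
B_0=O(\xi^4)\,,\qquad\quad B_0^{\rm conj}=-32\pi^3i\,\big[\rho(\cos\theta)+\rho(-\cos\theta)\big]+O(\xi^4)\,,
\end{equation}
with $\rho$ given by \eqref{strong}. In the first case the exponential growth of $B_-$ is cancelled by the rest of the amplitude. The cancellation is due to the factor $1-i\tan\pi\mu$ in \eqref{bsum}.

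The estimate of the large $J$ terms in \eqref{bS} holds uniformly for complex $\xi^2$ in any bounded set. Since $\varepsilon$ is entire, $b$ can be singular in the coupling only at the branch points of \eqref{Delta}. The nearest ones have $J=0$ and $|\xi^2|=\frac12$. At $\xi^2=-i/2$ we have $q=0$ and $\lambda=\mp1/\sqrt2$, so the $J=0$ term diverges as $1/q$. The perturbative series in $\xi^2$ therefore has radius of convergence exactly $\frac12$.

\section{Conclusions}

The finite coupling solution of the conformal fishnet theory extends from four particles to an infinite family of production amplitudes. The key step is the relation \eqref{T}, which expresses the amplitude with one timelike leg through a double variation of the position space correlation function. In the fishnet theory this variation is a single integral along the spectral curve. For four particles it supplies the absorptive part, continues the amplitude to all scattering angles, and shows that the two fixed points behave very differently at strong coupling.

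Several questions remain open. The amplitudes \eqref{Bn} involve the ladder with only one off-shell leg. A generic double-trace amplitude requires more off-shell legs, or graphs in which $Z$-lines run along the cylinder, and we have not computed these. The power in \eqref{bound} is an upper bound and need not be optimal. In the crossed channel we have found the strong coupling limit of the absorptive part only. It would be interesting to apply \eqref{T} to other fishnet theories, since its derivation uses only conformal symmetry and the factorized form of the perturbative correlation function.

\begin{thebibliography}{99}
\bibitem{GK} \"O.~G\"urdo\u{g}an and V.~Kazakov, \emph{New integrable 4D quantum field theories from strongly deformed planar $\mathcal N=4$ supersymmetric Yang--Mills theory}, arXiv:1512.06704.
\bibitem{GGKK} D.~Grabner, N.~Gromov, V.~Kazakov and G.~Korchemsky, \emph{Strongly $\gamma$-deformed $\mathcal N=4$ SYM as an integrable CFT}, arXiv:1711.04786.
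\bibitem{CK} D.~Chicherin and G.~P.~Korchemsky, \emph{The SAGEX review on scattering amplitudes, Chapter 9: Integrability of amplitudes in fishnet theories}, arXiv:2203.13020.
\bibitem{CKLMZ} D.~Chicherin, V.~Kazakov, F.~Loebbert, D.~M\"uller and D.~Zhong, \emph{Yangian symmetry for bi-scalar loop amplitudes}, arXiv:1704.01967.
\bibitem{K} G.~P.~Korchemsky, \emph{Exact scattering amplitudes in conformal fishnet theory}, arXiv:1812.06997.
\bibitem{DHS} S.~Dutta Chowdhury, P.~Haldar and K.~Sen, \emph{On the Regge limit of fishnet correlators}, arXiv:1908.01123.
\bibitem{BIMS} L.~V.~Bork, R.~M.~Iakhibbaev, N.~B.~Muzhichkov and E.~S.~Sozinov, \emph{Amplitudes in fishnet theories in diverse dimensions and box ladder diagrams}, arXiv:2011.03295.
\bibitem{GMP} M.~Gillioz, M.~Meineri and J.~Penedones, \emph{A scattering amplitude in conformal field theory}, arXiv:2003.07361.
\bibitem{GGP} M.~Gary, S.~B.~Giddings and J.~Penedones, \emph{Local bulk S-matrix elements and CFT singularities}, arXiv:0903.4437.
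\bibitem{MSZ} J.~Maldacena, D.~Simmons-Duffin and A.~Zhiboedov, \emph{Looking for a bulk point}, arXiv:1509.03612.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, chapters 14 and 18.
\bibitem{GKK} N.~Gromov, V.~Kazakov and G.~Korchemsky, \emph{Exact correlation functions in conformal fishnet theory}, arXiv:1808.02688.
\bibitem{DO} F.~A.~Dolan and H.~Osborn, \emph{Conformal four point functions and the operator product expansion}, arXiv:hep-th/0011040.
\bibitem{GS} I.~M.~Gel'fand and G.~E.~Shilov, \emph{Generalized Functions}, vol.~1, Academic Press, 1964.
\bibitem{CHS} S.~Caron-Huot and J.~Sandor, \emph{Conformal Regge theory at finite boost}, arXiv:2008.11759.
\bibitem{BD} P.~Barrucand and D.~Dickinson, \emph{On the associated Legendre polynomials}, in \emph{Orthogonal Expansions and their Continuous Analogues}, Southern Illinois University Press, 1968.
\end{thebibliography}

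\end{document}
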